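\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sd}{\mathsf d}
\newcommand{\sD}{\mathsf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{The critical dimension for nonlinear kinetic Fokker-Planck systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

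\begin{abstract}
We determine how singular the weak solutions of a kinetic Fokker-Planck system can be when the flux is a Lipschitz and strongly monotone function of the velocity gradient. In dimension $d=1$, we prove that the velocity gradient is H\"older continuous, whatever the number of components. The energy estimate is exactly critical in this dimension, and the missing power is supplied by the kinetic Gehring lemma of Guerand, Imbert and Mouhot. In every dimension $d\ge2$, we construct systems with a smooth flux that have unbounded weak solutions. This differs from elliptic and parabolic systems, whose solutions have a continuous gradient for $d=2$ and are continuous for $d\le4$. In our examples the gradient blows up at any prescribed rate below $2d-2$, and our estimate shows that the rate $2d-2$ cannot occur.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article deals with the interior regularity of vector-valued solutions to nonlinear kinetic equations of Fokker-Planck type. The systems under study are
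\begin{equation}\label{e:main}
(\partial_t+v\cdot\nabla_x)u=\nabla_v\cdot a(\nabla_vu),\qquad (t,x,v)\in Q\subset\R\times\R^d\times\R^d .
\end{equation}
The unknown $u$ takes its values in $\R^N$. The flux $a\colon\R^{N\times d}\to\R^{N\times d}$ satisfies, for some $0<\lambda\le\Lambda$ and all $\xi,\xi'$,
\begin{equation}\label{e:structure}
\big(a(\xi)-a(\xi')\big)\cdot(\xi-\xi')\ge\lambda|\xi-\xi'|^2,\qquad |a(\xi)-a(\xi')|\le\Lambda|\xi-\xi'| .
\end{equation}

When $N=1$, both $u$ and $\nabla_vu$ are H\"older continuous in every dimension \cite{GN,KLN}. The proofs rest on De Giorgi's truncations, which are not available for systems. For elliptic and parabolic systems, that is for solutions of \eqref{e:main} that do not depend on $x$, regularity depends on the dimension. The gradient is H\"older continuous if $d\le2$, the solution is H\"older continuous if $d\le4$ \cite{Morrey,NS}, and both thresholds are sharp \cite{SY00,SY02}. Our aim is to find the corresponding thresholds for \eqref{e:main}.

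The answer is expressed in the geometry of the equation. For $z=(t,x,v)$, $z_0=(t_0,x_0,v_0)$ and $r>0$, let
\[
z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v),\qquad \delta_rz=(r^2t,r^3x,rv),\qquad \|z\|=\max\big(|t|^{\frac12},|x|^{\frac13},|v|\big).
\]
If $u$ solves \eqref{e:main}, then so do $u(z_0\circ\cdot)$ and $r^{-1}u\circ\delta_r$. The kinetic cylinders are $Q_r=(-r^2,0]\times B_{r^3}\times B_r$ and $Q_r(z_0)=z_0\circ Q_r$. Their volume is proportional to $r^{4d+2}$.

The first theorem bounds the oscillation of the velocity gradient in every dimension.

\begin{theorem}[Oscillation estimate and regularity in dimension one]\label{t:reg}
Let $d,N\ge1$ and let $a$ satisfy \eqref{e:structure}. There are $\eps\in(0,\frac14]$ and $C>0$, depending only on $d,N,\lambda,\Lambda$, such that every weak solution $u$ of \eqref{e:main} in $Q_1$ satisfies
\begin{equation}\label{e:campanato}
\inf_{\xi\in\R^{N\times d}}\left(\fint_{Q_r(z_0)}|\nabla_vu-\xi|^2\right)^{\frac12}\le C\,r^{2-2d+\eps}\,\|u\|_{L^2(Q_1)}
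\end{equation}
for all $z_0\in Q_{1/2}$ and $0<r\le\frac1{16}$. In particular, if $d=1$, then
\begin{equation}\label{e:holder}
\|u\|_{C^{\eps/3}(Q_{1/2})}+\|\nabla_vu\|_{C^{\eps/3}(Q_{1/2})}\le C\|u\|_{L^2(Q_1)} .
\end{equation}
\end{theorem}

The second theorem shows that regularity fails in all other dimensions.

\begin{theorem}[Singular solutions in dimension two and higher]\label{t:sing}
Let $d\ge2$ and $0<\beta<2d-2$. There exist $N$, a $C^\infty$ flux $a$ satisfying \eqref{e:structure} for some $0<\lambda\le\Lambda$, and a weak solution $u$ of \eqref{e:main} in $\{\|z\|<1\}$ which is smooth away from the origin and satisfies
\begin{equation}\label{e:rate}
c\|z\|^{-\beta}\le|\nabla_vu(z)|\le C\|z\|^{-\beta}
\end{equation}
for some $c,C>0$. If $\beta>1$, then $u$ is unbounded near the origin.
\end{theorem}

\begin{remark}
Both thresholds are therefore $d=1$. Moreover, for the solution of Theorem~\ref{t:sing} and $z_0=0$, the left hand side of \eqref{e:campanato} is at least a multiple of $r^{-\beta}$. For $d\ge2$, the exponent $2-2d$ is thus optimal, and $\eps$ has no positive lower bound that is uniform over all systems.
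\end{remark}

\begin{remark}
Weak solutions are understood in the sense of Definition~\ref{d:weak}. In Theorem~\ref{t:sing} the number $N$ is large, and we do not claim that $a$ is the gradient of a convex function.
\end{remark}

\subsection{Comments on the main results and their proofs}

Translations in $x$ preserve \eqref{e:main}, so $\nabla_xu$ solves a linear system with bounded measurable coefficients. The energy estimate for this system gives $\nabla_v\nabla_xu\in L^2$. A derivative in $x$ has order three for the kinetic scaling. If $\nabla_vu$ is homogeneous of degree $-\beta$ and does depend on $x$, square integrability requires $2(3+\beta)<4d+2$, that is $\beta<2d-2$. For $d=1$, a bounded discontinuous gradient ($\beta=0$) sits exactly at the threshold.

The proof of Theorem~\ref{t:reg} crosses this threshold with the idea of Guerand, Imbert and Mouhot \cite{GIM}. The energy estimate and a hypoelliptic Poincar\'e inequality give reverse H\"older inequalities on kinetic cylinders, and these improve the integrability of the velocity gradient. This argument does not need truncations, so we can apply it to the difference quotients of $u$ in $x$. When $d=1$, it shows that $u$ is almost independent of $x$ at small scales, with an error that decays like a power. We then freeze $x$ and compare $u$ with the solution of a parabolic system.

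For Theorem~\ref{t:sing}, we first construct $u$ and a field $\sigma$ with $(\partial_t+v\cdot\nabla_x)u=\nabla_v\cdot\sigma$, and only then define $a$ by $a(\nabla_vu)=\sigma$. The difficulty is to make
\begin{equation}\label{e:two-point}
\big(\sigma(z)-\sigma(z')\big)\cdot\big(\nabla_vu(z)-\nabla_vu(z')\big)
\end{equation}
positive for all $z\ne z'$. This is impossible with compactly supported functions, because \eqref{e:two-point} then has zero integral in $z$ when $z'=(t,x+h,v)$. However, we can make it positive in a region of size one and spread its negative part evenly over a region of size $L$. We use wave packets that oscillate rapidly in one velocity direction. Such a packet can be accelerated in any orthogonal direction with a negligible error in \eqref{e:two-point}, and this is where $d\ge2$ is needed. We then add up rescaled copies of this block, and each copy absorbs the negative part of the next smaller one. Spreading gains a factor $L^{-(4d+2)}$ and rescaling costs $L^{6+2\beta}$, which gives again the condition $\beta<2d-2$.

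\subsection{Short review of literature}

For scalar kinetic equations with rough coefficients, local boundedness, H\"older continuity and the Harnack inequality were obtained in \cite{PP,WZ,GIMV}. Garain and Nystr\"om \cite{GN} treated nonlinear fluxes, and Kim, Lee and Nowak \cite{KLN} proved H\"older continuity of the velocity gradient. Differentiating in $x$ before $v$ is also the strategy of \cite{KLN}. Local boundedness for scalar equations with $p$-growth is studied in \cite{DNZ}.

Gehring's lemma \cite{Gehring} was applied to parabolic systems by Giaquinta and Struwe \cite{GS}. Its kinetic version is proved in \cite{GIM}, where the Poincar\'e inequality is adapted from \cite{AAMN}. The resulting gain of integrability was recently extended to nonlinear ultraparabolic equations \cite{Ultra}.

The closest precedent for Theorem~\ref{t:reg} is the theorem of Ne\v{c}as and \v{S}ver\'ak \cite{NS} on parabolic systems. They reach the critical dimension $d=2$ through a small gain of integrability for $\partial_tu$. In our proof this role is played by $\nabla_xu$.

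Singular solutions of elliptic systems with a smooth flux were found by Ne\v{c}as \cite{Necas} in high dimension, and by \v{S}ver\'ak and Yan \cite{SY00,SY02} and Mooney and Savin \cite{MS} in dimension three. Unbounded ones exist for $d\ge5$ \cite{SY02}. These are also solutions of \eqref{e:main}. Mooney's planar parabolic example \cite{Mooney} has coefficients depending on $u$, so it is not of the form \eqref{e:main}. To our knowledge, continuity of the gradient for \eqref{e:main} was undecided for $d\le2$, and local boundedness was undecided for $2\le d\le4$.

From the elliptic examples we borrow the principle of choosing the solution before the equation. The link between monotone maps and Kirszbraun's extension theorem is due to Minty \cite{Minty}. Adding oscillating components in order to adjust a quadratic expression is in the spirit of Nash \cite{Nash}. Averages over controlled kinetic trajectories were used to prove Poincar\'e and Sobolev inequalities in \cite{GM,DMNZ}.

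\subsection{Organization and notation}

Section~\ref{s:prelim} collects the known estimates that we use. Theorem~\ref{t:reg} is proved in Section~\ref{s:reg} and Theorem~\ref{t:sing} in Section~\ref{s:sing}.

We write $\cT=\partial_t+v\cdot\nabla_x$, and $\fint$ denotes an average. The dot product of two matrices is the sum of the products of their entries. Parabolic cylinders in the variables $(t,v)$ are denoted by $P_r=(-r^2,0]\times B_r$. An \emph{affine function} is a function $\ell=b+\xi v$ with constant $b\in\R^N$ and $\xi\in\R^{N\times d}$. In Sections~\ref{s:prelim} and~\ref{s:reg}, constants $C$ depend only on $d,N,\lambda,\Lambda$ unless we say otherwise.

\section{Preliminaries}\label{s:prelim}

\subsection{Weak solutions and their differences}

\begin{definition}[Weak solutions]\label{d:weak}
A function $u\in L^2(Q;\R^N)$ is a \emph{weak solution} of \eqref{e:main} in $Q$ if $\nabla_vu\in L^2(Q)$ and \eqref{e:main} holds in the sense of distributions in the interior of $Q$.
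\end{definition}

\begin{definition}[The linear class]
We write $w\in\cL(Q)$ if $w\in L^2(Q;\R^N)$, $\nabla_vw\in L^2(Q)$, and there is a measurable field $G$ such that
\[
\cT w=\nabla_v\cdot G,\qquad G\cdot\nabla_vw\ge\lambda|\nabla_vw|^2,\qquad |G|\le\Lambda|\nabla_vw| .
\]
\end{definition}

By \eqref{e:structure}, the difference of two weak solutions belongs to $\cL(Q)$. Affine functions are solutions, so $u-\ell\in\cL(Q)$ for every weak solution $u$ and every affine $\ell$, including $\ell=0$. The class $\cL$ is preserved by adding constants, by multiplying by scalars, and by the changes of variables $z\mapsto z_0\circ\delta_rz$.

\subsection{Energy estimate}

\begin{proposition}[Energy estimate]\label{p:energy}
If $0<r<R$ and $w\in\cL(Q_R)$, then
\[
\operatorname*{ess\,sup}_{-r^2<t<0}\int_{B_{r^3}\times B_r}|w(t)|^2+\int_{Q_r}|\nabla_vw|^2\le C\int_{Q_R}|w|^2,
\]
where $C$ also depends on $r$ and $R$.
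\end{proposition}

As in the scalar case \cite{GIMV}, this follows by testing the equation with $\varphi^2w$ for a cut-off function $\varphi$. The computation is justified, component by component, by the identity $\frac{\mathrm d}{\mathrm dt}\|g(t)\|_{L^2}^2=2\langle\cT g,g\rangle$, which holds when $g\in L^2_{t,x}H^1_v$ and $\cT g\in L^2_{t,x}H^{-1}_v$; see \cite{AIN}.

\subsection{Transfer of regularity}

We use the following case of Bouchut's theorem \cite[Theorem~1.3]{Bouchut}. If $g$ is supported in a fixed compact subset of $\R^{1+2d}$ and $\cT g=\nabla_v\cdot H_1+H_0$, then
\begin{equation}\label{e:bouchut}
\|g\|_{H^{1/3}(\R^{1+2d})}\le C\big(\|g\|_{L^2}+\|\nabla_vg\|_{L^2}+\|H_1\|_{L^2}+\|H_0\|_{L^2}\big),
\end{equation}
with $C$ depending on the compact set. It is localized as in \cite{GIMV}.

\begin{proposition}[Fractional regularity]\label{p:transfer}
If $0<r<R$ and $w\in\cL(Q_R)$, then
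\[
\|w\|_{H^{1/3}(Q_r)}+\|w\|_{L^p(Q_r)}\le C\|w\|_{L^2(Q_R)},\qquad p=\frac{6(2d+1)}{6d+1}>2,
\]
where $C$ also depends on $r$ and $R$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a cut-off function equal to $1$ on $Q_r$ and vanishing near the bottom and the sides of $Q_{(r+R)/2}$. For $t<0$, each component $g$ of $\varphi w$ solves $\cT g-\Delta_vg=\nabla_v\cdot H_1+H_0$. By Proposition~\ref{p:energy}, the $L^2$ norms of $H_0$ and $H_1$ are at most $C\|w\|_{L^2(Q_R)}$. Continue $g$ to $t>0$ as the solution of the Kolmogorov equation $\cT g=\Delta_vg$. The energy estimate controls $g$ and $\nabla_vg$ in $L^2(\{t<1\})$. Multiply by a second cut-off function, and apply \eqref{e:bouchut} and the Sobolev embedding.
\end{proof}

\subsection{The Poincar\'e inequality and Gehring's lemma}

The next two statements are taken from \cite{GIM}. The first is the inequality of \cite[Section~4.2]{GIM} after scaling; see also \cite{AAMN}. The second is \cite[Theorem~1]{GIM} with no source term.

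\begin{proposition}[Hypoelliptic Poincar\'e inequality]\label{p:poincare}
Let $1<s\le2$. If $g,\nabla_vg,H\in L^2(Q_r)$ and $\cT g=\nabla_v\cdot H$, then
\[
\Big\|g-\fint_{Q_r}g\Big\|_{L^s(Q_r)}\le C(d,s)\,r\big(\|\nabla_vg\|_{L^s(Q_r)}+\|H\|_{L^s(Q_r)}\big).
\]
\end{proposition}

\begin{proposition}[Kinetic Gehring lemma]\label{p:gehring}
There is $\theta_0=\theta_0(d)>0$ with the following property. Let $0<\theta<\theta_0$ and $b>1$, and let $g\in L^2(Q_3)$ be non-negative. Assume that
\[
\fint_{Q_r(z_0)}g^2\le b\left(\fint_{Q_{3r}(z_0)}g\right)^2+\theta\fint_{Q_{3r}(z_0)}g^2\qquad\text{whenever }Q_{3r}(z_0)\subset Q_3 .
\]
Then $\|g\|_{L^q(Q_1)}\le C\|g\|_{L^2(Q_3)}$ for some $q>2$ and $C$ depending only on $d,b,\theta$.
\end{proposition}

\section{Proof of the oscillation estimate}\label{s:reg}

\subsection{Improved decay in the linear class}

\begin{lemma}[Morrey estimate]\label{l:morrey}
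There is $\eps\in(0,\frac14]$, depending only on $d,N,\lambda,\Lambda$, such that for all $w\in\cL(Q_1)$ and $0<r\le1$,
\[
\left(\fint_{Q_r}|w|^2\right)^{\frac12}\le Cr^{\eps-2d}\|w\|_{L^2(Q_1)} .
\]
\end{lemma}

\begin{proof}
We first derive a reverse H\"older inequality, following the scalar argument of \cite{GIM}. Let $w\in\cL(Q_3)$ have zero mean on $Q_3$, and let $p'\in(1,2)$ be conjugate to the exponent $p$ of Proposition~\ref{p:transfer}. Propositions~\ref{p:transfer} and~\ref{p:poincare} give
\[
\|w\|_{L^p(Q_2)}\le C\|w\|_{L^2(Q_3)}\le C\|\nabla_vw\|_{L^2(Q_3)},\qquad \|w\|_{L^{p'}(Q_3)}\le C\|\nabla_vw\|_{L^{p'}(Q_3)} .
\]
By the energy estimate and H\"older's inequality,
\[
\|\nabla_vw\|_{L^2(Q_1)}^2\le C\|w\|_{L^2(Q_2)}^2\le C\|\nabla_vw\|_{L^2(Q_3)}\|\nabla_vw\|_{L^{p'}(Q_3)} .
\]
We interpolate $L^{p'}$ between $L^1$ and $L^2$ and use Young's inequality to get
\[
\fint_{Q_1}|\nabla_vw|^2\le C\left(\fint_{Q_3}|\nabla_vw|\right)^2+\frac{\theta_0}2\fint_{Q_3}|\nabla_vw|^2 .
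\]
By the invariances of $\cL$, the same inequality holds on all pairs of cylinders $Q_r(z_0)\subset Q_{3r}(z_0)$, with no condition on the mean. Hence Proposition~\ref{p:gehring} applies.

Now let $w\in\cL(Q_1)$. After scaling, we have obtained $q>2$ such that
\[
\|\nabla_vw\|_{L^q(Q_{1/6})}\le C\|\nabla_vw\|_{L^2(Q_{1/2})}\le C\|w\|_{L^2(Q_1)} .
\]
Set $\eps=(4d+2)(\frac12-\frac1q)$, decreasing $q$ if necessary so that $\eps\le\frac14$. Let $w_r$ be the mean of $w$ on $Q_r$. For $r\le\frac16$, the Poincar\'e inequality yields
\[
\left(\fint_{Q_r}|w-w_r|^2\right)^{\frac12}\le Cr\left(\fint_{Q_r}|\nabla_vw|^q\right)^{\frac1q}\le Cr^{\eps-2d}\|w\|_{L^2(Q_1)} .
\]
The same bound follows for $|w_{r/2}-w_r|$. Since $\eps-2d<0$, summing over the dyadic scales above $r$ gives it for $|w_r|$ as well. For $r\ge\frac16$ the statement is trivial.
\end{proof}

\subsection{Differentiability in the position variable}

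\begin{lemma}[The gradient in $x$]\label{l:dx}
If $u$ is a weak solution in $Q_1$, then $\nabla_xu\in L^2(Q_{1/2})$ and, for $0<r\le\frac12$,
\[
\left(\fint_{Q_r}|\nabla_xu|^2\right)^{\frac12}\le Cr^{\eps-2d}\|u\|_{L^2(Q_1)} .
\]
\end{lemma}

\begin{proof}
Let $M=\|u\|_{L^2(Q_1)}$, $h_0=\frac1{100}$ and $\tau_hu(t,x,v)=u(t,x+h,v)-u(t,x,v)$. For $j=0,\dots,4$, set $\rho_j=\frac{9-j}{10}$ and $s_j=\min(1,\frac{3j}{10})$. We prove by induction that
\begin{equation}\label{e:nikolskii}
\|\tau_hu\|_{L^2(Q_{\rho_j})}\le CM|h|^{s_j}\qquad\text{for }0<|h|\le h_0 .
\end{equation}
This is clear for $j=0$. Assume it for some $j\le3$. Since $\tau_hu\in\cL(Q_{\rho_j})$, Proposition~\ref{p:transfer} bounds its norm in $H^{1/3}(Q_{\rho_j-1/20})$ by $CM|h|^{s_j}$. As $\rho_{j+1}^3+h_0<(\rho_j-\frac1{20})^3$, we deduce
\[
\|\tau_h\tau_hu\|_{L^2(Q_{\rho_{j+1}})}\le CM|h|^{s_j+\frac13}\le CM|h|^{s_j+\frac3{10}} .
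\]
Choose $n\ge0$ with $h_0/2<2^n|h|\le h_0$, and iterate $n$ times the identity $\tau_hu=\frac12\tau_{2h}u-\frac12\tau_h\tau_hu$. This gives
\[
\|\tau_hu\|_{L^2(Q_{\rho_{j+1}})}\le 2^{1-n}M+CM\sum_{i=0}^{n-1}2^{-i}\big(2^i|h|\big)^{s_j+\frac3{10}}\le CM|h|^{s_{j+1}},
\]
because $s_j+\frac3{10}\ne1$. Thus \eqref{e:nikolskii} holds up to $j=4$.

The functions $\tau_hu/|h|$ therefore belong to $\cL(Q_{1/2})$ and are bounded by $CM$ in $L^2(Q_{1/2})$. We apply Lemma~\ref{l:morrey} to them, after scaling, and let $h\to0$.
\end{proof}

\subsection{Comparison with a parabolic system}

The next lemma is classical, and we include its short proof.

\begin{lemma}[Solutions independent of $x$]\label{l:parabolic}
Let $V(t,v)$ be a weak solution of $\partial_tV=\nabla_v\cdot a(\nabla_vV)$ in $P_1$. For every $\theta\in(0,\frac18]$ there is an affine function $\ell$ such that
\[
\left(\fint_{P_\theta}|V-\ell|^2\right)^{\frac12}\le C\theta^{2-\frac d2}\|V\|_{L^2(P_1)} .
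\]
\end{lemma}

\begin{proof}
Let $M=\|V\|_{L^2(P_1)}$. The translates of $V$ in $t$ and $v$ are solutions of \eqref{e:main}. We apply the energy estimate first to $V$, and then to its difference quotients in $v$. This gives
\[
\operatorname*{ess\,sup}_{-1/4<t<0}\|\nabla_vV(t)\|_{L^2(B_{1/2})}+\|\nabla_v^2V\|_{L^2(P_{1/2})}\le CM .
\]
Since $a$ is Lipschitz, the equation implies $\|\partial_tV\|_{L^2(P_{1/2})}\le CM$. The energy estimate for backward difference quotients in time then gives $\|\partial_tV(t)\|_{L^2(B_{1/4})}\le CM$ for almost every $t\in(-\frac1{16},0)$.

For almost every such $t$, the function $V(t)$ solves the elliptic system $\nabla_v\cdot a(\nabla_vV)=\partial_tV$. The interior $H^2$ estimate, obtained again by difference quotients, yields
\[
\|\nabla_v^2V(t)\|_{L^2(B_{1/8})}\le C\big(\|\partial_tV(t)\|_{L^2(B_{1/4})}+\|\nabla_vV(t)\|_{L^2(B_{1/4})}\big)\le CM .
\]
Pick such a time $t_*\in(-\theta^2,0)$. The usual Poincar\'e inequality, applied twice, provides $\ell$ with $\|V(t_*)-\ell\|_{L^2(B_\theta)}\le C\theta^2M$. We also have $\|V(t)-V(t_*)\|_{L^2(B_\theta)}\le C\theta^2M$ for $-\theta^2<t<0$, and the lemma follows.
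\end{proof}

We measure the distance from a solution to affine functions by the \emph{excess}
\[
E(r)=\inf_{\ell\ \text{affine}}\ \frac1r\left(\fint_{Q_r}|u-\ell|^2\right)^{\frac12}.
\]

\begin{lemma}[One-step estimate of the excess]\label{l:excess}
Let $u$ be a weak solution in $Q_1$ with $\nabla_xu\in L^2(Q_1)$. For $\theta\in(0,\frac18]$,
\[
E(\theta)\le C\theta^{1-\frac d2}E(1)+C\theta^{-2d-2}\|\nabla_xu\|_{L^2(Q_1)} .
\]
\end{lemma}

\begin{proof}
If $\ell=b+\xi v$, then $u-\ell$ solves \eqref{e:main} with the flux $a(\xi+\cdot)$, which still satisfies \eqref{e:structure}. We may thus assume $\|u\|_{L^2(Q_1)}\le CE(1)$. Let $K=\|\nabla_xu\|_{L^2(Q_1)}$.

For almost every $y\in B_1$, the slice $U_y(t,v)=u(t,y,v)$ is a weak solution in $P_1$ of
\[
\partial_tU_y=\nabla_v\cdot a(\nabla_vU_y)+f_y,\qquad f_y(t,v)=-v\cdot\nabla_xu(t,y,v).
\]
The Poincar\'e inequality in $x$ gives $\int_{B_1}\|u-U_y\|_{L^2(Q_1)}^2\dd y\le CK^2$. By Fubini's theorem and Chebyshev's inequality, we can choose $y$ so that $U=U_y$ and $f=f_y$ satisfy
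\[
\|U\|_{L^2(P_1)}\le CE(1),\qquad \|f\|_{L^2(P_1)}+\|u-U\|_{L^2(Q_1)}\le CK .
\]
The theory of monotone operators \cite[Chapter~2]{Lions} provides a solution $W\in L^2(-1,0;H^1_0(B_1))$ of
\[
\partial_tW=\nabla_v\cdot\big(a(\nabla_vU+\nabla_vW)-a(\nabla_vU)\big)-f,\qquad W(-1)=0 .
\]
Testing with $W$ gives $\|W\|_{L^2(P_1)}\le CK$. The function $V=U+W$ solves the system of Lemma~\ref{l:parabolic}, and
\[
\|V\|_{L^2(P_1)}\le C(E(1)+K),\qquad \|u-V\|_{L^2(Q_1)}\le CK .
\]
With the affine function given by that lemma, we find
\[
\theta E(\theta)\le C\theta^{2-\frac d2}(E(1)+K)+C\theta^{-2d-1}K .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:reg}}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $M=\|u\|_{L^2(Q_1)}$ and $\gamma=2-2d+\eps$. For $r\le\frac12$, the rescaled solution $u_r=r^{-1}u\circ\delta_r$ satisfies $\nabla_xu_r=r^2(\nabla_xu)\circ\delta_r$. By Lemma~\ref{l:dx}, we have $\|\nabla_xu_r\|_{L^2(Q_1)}\le CMr^\gamma$. Lemma~\ref{l:excess} applied to $u_r$ gives
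\[
E(\theta r)\le C\theta^{1-\frac d2}E(r)+C\theta^{-2d-2}Mr^\gamma .
\]
Since $1-\frac d2-\gamma=\frac{3d}2-1-\eps\ge\frac14$, we can fix $\theta$ such that $C\theta^{1-d/2}\le\frac12\theta^\gamma$. Then
\[
(\theta r)^{-\gamma}E(\theta r)\le\tfrac12r^{-\gamma}E(r)+CM .
\]
As $r^{-\gamma}E(r)\le CM$ for $\frac\theta2\le r\le\frac12$, iteration gives $E(r)\le CMr^\gamma$ for all $r\le\frac12$. The energy estimate for $u-\ell$ yields
\[
\inf_\xi\left(\fint_{Q_{r/2}}|\nabla_vu-\xi|^2\right)^{\frac12}\le CE(r)\le CMr^\gamma .
\]
If $z_0\in Q_{1/2}$, then $Q_{1/4}(z_0)\subset Q_1$. Applying the last inequality to $4u(z_0\circ\delta_{1/4}\,\cdot)$ proves \eqref{e:campanato}.

Now let $d=1$, so that $\gamma=\eps>0$. We use Campanato's argument. Let $\xi_r(z_0)$ be the mean of $\nabla_vu$ on $Q_r(z_0)$. By \eqref{e:campanato} and a dyadic summation, $\xi_r(z_0)$ has a limit $\xi(z_0)$ as $r\to0$, and
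\[
|\xi_r(z_0)-\xi(z_0)|\le CMr^\eps,\qquad |\xi_r(z_0)|\le CM .
\]
The Lebesgue differentiation theorem for kinetic cylinders \cite[Theorem~10.3]{IS} shows that $\xi=\nabla_vu$ almost everywhere.

Take distinct points $z_0,z_1\in Q_{1/2}$ with $t_1\le t_0$, and set $r=2|z_1-z_0|^{1/3}$. If $r\le\frac1{32}$, then $z_1\in Q_r(z_0)$ and $Q_r(z_1)\subset Q_{2r}(z_0)$. Hence $|\xi_r(z_1)-\xi_{2r}(z_0)|\le CMr^\eps$, and therefore
\[
|\xi(z_1)-\xi(z_0)|\le CM|z_1-z_0|^{\eps/3}.
\]
For $r>\frac1{32}$ this follows from the bound on $\xi$. Finally, since $\fint_{Q_r(z_0)}|\nabla_vu|^2\le CM^2$, Proposition~\ref{p:poincare} bounds the mean oscillation of $u$ on $Q_r(z_0)$ by $CMr$. The same argument then applies to $u$, and \eqref{e:holder} is proved.
\end{proof}

\section{Construction of singular solutions}\label{s:sing}

Throughout this section, $d\ge2$. In Subsections~\ref{ss:pairs} to~\ref{ss:block}, the constants $c$ and $C$ depend only on $d$, while $C_L$ may also depend on $L$. None of them depends on the frequency $k$ introduced below.

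\subsection{Pairs and their forms}\label{ss:pairs}

For a function $f$ on $\R^{1+2d}$, we write $[f]$ for the function of two points $[f](z,z')=f(z)-f(z')$. Inequalities between functions of two points are meant for all $(z,z')$.

\begin{definition}[Pairs]
A \emph{pair} is a couple $(u,\sigma)\in C_c^\infty(\R^{1+2d};\R^n\times\R^{n\times d})$, for some $n\ge1$, such that $\cT u=\nabla_v\cdot\sigma$. Its \emph{form} is $\cB=[\sigma]\cdot[\nabla_vu]$.
\end{definition}

Given finitely many pairs with forms $\cB_i$ and numbers $m_i\ge0$, we can stack the maps $\sqrt{m_i}\,(u_i,\sigma_i)$ as separate components. The result is a pair with form $\sum m_i\cB_i$.

For $k\ge1$ and $L\ge1$, define
\[
\sd(z,z')=\min\big(1,\ |t-t'|+|x-x'|+k|v-v'|\big),\qquad
\sD_L(z,z')=\sd(z,z')^2\,\mathbf 1_{\{\min(\|z\|,\|z'\|)\le L\}} .
\]
We shall use two elementary facts:
\begin{gather}
|[f]|\le2\|f\|_{C^1}\sD_L^{1/2}\quad\text{if $f$ is supported in }\{\|z\|\le L\},\label{e:lip}\\
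\sD_L(z,z')\le L^6\,\sD_1(\delta_{1/L}z,\delta_{1/L}z').\label{e:rescale}
\end{gather}
The main step of the construction is the following statement.

\begin{proposition}[The building block]\label{p:block}
There are $c_0,C_0>0$, depending only on $d$, with the following property. For every $L\ge10$, there exist $k\ge1$ and a pair supported in $\{\|z\|\le L\}$ whose form satisfies
\[
\cB\ge c_0\sD_1-C_0L^{-(4d+2)}\sD_L .
\]
\end{proposition}

\subsection{Wave packets}

Fix $\eta\in C_c^\infty((-1,1))$ with $\int(\eta'')^2=1$. Let $\nu\in\R^d$ be a unit vector, and write $\partial_\nu=\nu\cdot\nabla_v$. For an \emph{amplitude} $\alpha\in C_c^\infty(\R^{1+2d};\R^{d+2})$, a shift $y\in\R$ and $j\ge0$, we set
\[
W_j\alpha(z)=\eta^{(j)}(k\,\nu\cdot v-y)\,\alpha(z).
\]
The operator $W_j$ commutes with $\cT$, with $\nabla_x$, and with $F\cdot\nabla_v$ when $F\perp\nu$. Moreover,
\begin{equation}\label{e:rules}
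\partial_\nu W_j\alpha=kW_{j+1}\alpha+W_j\partial_\nu\alpha,\qquad \partial_yW_j\alpha=-W_{j+1}\alpha .
\end{equation}
If $\alpha$ and $\gamma$ are supported in $\{\|z\|\le L\}$ and $i,j\le3$, then
\begin{equation}\label{e:packet-bound}
\int_\R\big|[W_i\alpha]\big|\,\big|[W_j\gamma]\big|\dd y\le C\|\alpha\|_{C^1}\|\gamma\|_{C^1}\sD_L .
\end{equation}
Indeed, the factor $k$ in the definition of $\sd$ ensures that $|[W_i\alpha]|\le C\|\alpha\|_{C^1}\sD_L^{1/2}$, and for fixed $(z,z')$ the integrand vanishes outside two intervals of length $2$.

We introduce the following functions of two points:
\begin{align*}
\langle\alpha,\gamma\rangle_\nu&=\int_\R[W_2\alpha]\cdot[W_2\gamma]\dd y,\\
\cN(\alpha)&=|[\alpha]|^2+\min\big(1,k^2|v-v'|^2\big)\big(|\alpha(z)|^2+|\alpha(z')|^2\big).
\end{align*}

\begin{lemma}[Changing the direction of oscillation]\label{l:directions}
There are $c_1,C_1>0$ such that, for every amplitude $\alpha$, every unit vector $\nu$ and every orthonormal basis $(\nu_i)$ of $\R^d$,
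\[
\langle\alpha,\alpha\rangle_\nu\le C_1\cN(\alpha),\qquad \sum_{i=1}^d\langle\alpha,\alpha\rangle_{\nu_i}\ge c_1\cN(\alpha).
\]
\end{lemma}

\begin{proof}
The function $\kappa(h)=\int\eta''(y)\eta''(y+h)\dd y$ is smooth, even and compactly supported. We have $\kappa(0)=1$ and $\kappa''(0)<0$. By the equality case of the Cauchy-Schwarz inequality, $|\kappa(h)|<1$ for $h\ne0$. Hence $1+\kappa(h)$ is comparable to $1$, and $1-\kappa(h)$ is comparable to $\min(1,h^2)$. With $h=k\nu\cdot(v-v')$,
\[
\langle\alpha,\alpha\rangle_\nu=\frac{1+\kappa(h)}2|\alpha(z)-\alpha(z')|^2+\frac{1-\kappa(h)}2|\alpha(z)+\alpha(z')|^2 .
\]
By the parallelogram identity, this is comparable to $|[\alpha]|^2+\min(1,h^2)(|\alpha(z)|^2+|\alpha(z')|^2)$. We conclude with $\sum_i\min(1,h_i^2)\ge\min(1,\sum_ih_i^2)$.
\end{proof}

For $F\in\R^d$, the flow of the vector field $\cT+F\cdot\nabla_v$ is
\[
\Psi_F^s(t,x,v)=\big(t+s,\ x+sv+\tfrac12s^2F,\ v+sF\big).
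\]

\begin{lemma}[Moving a packet]\label{l:move}
Let $F\perp\nu$ with $|F|\le1$. Assume that $\alpha_s=\alpha\circ\Psi_F^s$ is supported in $\{\|z\|\le L\}$ for $0\le s\le S$. For $(s,y)\in[0,S]\times\R$, set $g=k^{-2}W_0\alpha_s$ and
\begin{equation}\label{e:pair}
u=\partial_\nu^2g,\qquad \sigma=-\tfrac12u\otimes F+\psi\otimes\nu,\qquad \psi=\partial_\nu\big(\cT+\tfrac12F\cdot\nabla_v\big)g-2\nu\cdot\nabla_xg .
\end{equation}
Then $(u,\sigma)$ is a pair supported in $\{\|z\|\le L\}$, it vanishes if $|y|\ge kL+1$, and its form $\cB_{s,y}$ satisfies
\[
\left|2\int_0^S\!\!\int_\R\cB_{s,y}\dd y\dd s-\langle\alpha_0,\alpha_0\rangle_\nu+\langle\alpha_S,\alpha_S\rangle_\nu\right|\le\frac{C_LS}k\,\sup_s\|\alpha_s\|_{C^4}^2\ \sD_L .
\]
\end{lemma}

\begin{proof}
From $\partial_\nu\cT=\cT\partial_\nu+\nu\cdot\nabla_x$ we get $\partial_\nu^2\cT=\cT\partial_\nu^2+2\partial_\nu(\nu\cdot\nabla_x)$. The terms containing $F$ cancel in the divergence of $\sigma$, so
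\[
\nabla_v\cdot\sigma=\partial_\nu^2\cT g-2\partial_\nu(\nu\cdot\nabla_x)g=\cT u .
\]
The claims on the support are clear. Since $F$ and $\nu$ are constant vectors,
\[
\cB_{s,y}=-\tfrac12[u]\cdot[F\cdot\nabla_vu]+[k\psi]\cdot[k^{-1}\partial_\nu u].
\]
Let $\gamma_s=(\cT+\frac12F\cdot\nabla_v)\alpha_s$. By \eqref{e:rules} and the condition $F\perp\nu$,
\[
u\simeq W_2\alpha_s,\qquad F\cdot\nabla_vu\simeq W_2(F\cdot\nabla_v\alpha_s),\qquad k\psi\simeq W_1\gamma_s,\qquad k^{-1}\partial_\nu u\simeq W_3\alpha_s .
\]
Here $\simeq$ means equality up to at most three terms $k^{-i}W_j\tilde\alpha$, with $i\ge1$, $j\le2$, and $\tilde\alpha$ a combination of derivatives of $\alpha_s$ such that $\|\tilde\alpha\|_{C^1}\le C_L\|\alpha_s\|_{C^4}$. An integration by parts in $y$ gives
\[
\int_\R[W_1\gamma_s]\cdot[W_3\alpha_s]\dd y=-\langle\gamma_s,\alpha_s\rangle_\nu .
\]
By \eqref{e:packet-bound}, up to an error bounded by $C_Lk^{-1}\|\alpha_s\|_{C^4}^2\sD_L$, the integral $\int\cB_{s,y}\dd y$ is therefore equal to
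\[
-\tfrac12\langle\alpha_s,F\cdot\nabla_v\alpha_s\rangle_\nu-\langle\gamma_s,\alpha_s\rangle_\nu=-\big\langle(\cT+F\cdot\nabla_v)\alpha_s,\alpha_s\big\rangle_\nu=-\frac12\frac{\mathrm d}{\mathrm ds}\langle\alpha_s,\alpha_s\rangle_\nu .
\]
It remains to integrate in $s$.
\end{proof}

\subsection{Spreading the negative part}\label{ss:block}

\begin{proof}[Proof of Proposition~\ref{p:block}]
Let $R=L/10\ge1$ and $k\ge R^2$.

\medskip\noindent\emph{Step 1: the initial amplitude.}
Fix a smooth function $\varphi$ equal to $1$ on $\{\|z\|\le1\}$ and supported in $\{\|z\|\le2\}$. Let $\Phi(z)=\varphi(z)\,(1,t,x)\in\R^{d+2}$. We claim that
\begin{equation}\label{e:positive}
\cN(\Phi)\ge c\,\sD_1 .
\end{equation}
By symmetry we may assume $\|z\|\le1$, so that $|\Phi(z)|\ge1$. If $\varphi(z')=0$, then $|[\Phi]|\ge1$. Otherwise $\|z'\|\le2$, and
\[
|t-t'|\le|t-\varphi(z')t'|+|t'|\,|1-\varphi(z')|\le C|[\Phi]| .
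\]
The same bound holds for $|x-x'|$. The second term of $\cN(\Phi)$ is at least $\min(1,k^2|v-v'|^2)$, and \eqref{e:positive} follows.

\medskip\noindent\emph{Step 2: two successive moves.}
Since $d\ge2$, we can fix two orthonormal bases $(\nu_i)$ and $(\nu_j')$ such that no $\nu_i$ is parallel to any $\nu_j'$. Consider parameters
\[
S\in[R^2,2R^2],\qquad F_1^i,F_2^i\in\nu_i^\perp,\qquad F_3^j,F_4^j\in(\nu_j')^\perp\qquad(1\le i,j\le d),
\]
where all the forces have length at most $1/R$. Define
\[
\alpha^i=\Phi\circ\Psi_{F_1^i}^S\circ\Psi_{F_2^i}^S,\qquad \alpha^{ij}=\alpha^i\circ\Psi_{F_3^j}^S\circ\Psi_{F_4^j}^S .
\]
The supports of these amplitudes, and of all the intermediate ones, are reached from $\{\|z\|\le2\}$ by flowing backwards for a time at most $8R^2$ with acceleration at most $1/R$. On these supports,
\[
|v|\le2+8R,\qquad |t|\le4+8R^2,\qquad |x|\le8+80R^3,
\]
and hence $\|z\|\le L$. The $C^4$ norms of all these amplitudes are bounded by $C_L$.

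We apply Lemma~\ref{l:move} twice with the direction $\nu_i$, and twice with the direction $\nu_j'$. We obtain functions $\cB^i$ and $\cB^{ij}$, which are integrals of forms against positive measures, such that
\begin{align*}
\cB^i&\ge\langle\Phi,\Phi\rangle_{\nu_i}-\langle\alpha^i,\alpha^i\rangle_{\nu_i}-C_Lk^{-1}\sD_L,\\
\cB^{ij}&\ge\langle\alpha^i,\alpha^i\rangle_{\nu_j'}-\langle\alpha^{ij},\alpha^{ij}\rangle_{\nu_j'}-C_Lk^{-1}\sD_L .
\end{align*}
Lemma~\ref{l:directions} gives $\langle\alpha^i,\alpha^i\rangle_{\nu_i}\le\frac{C_1}{c_1}\sum_j\langle\alpha^i,\alpha^i\rangle_{\nu_j'}$. Using that lemma once more, together with \eqref{e:positive}, we find
\begin{equation}\label{e:combined}
\sum_i\cB^i+\frac{C_1}{c_1}\sum_{i,j}\cB^{ij}\ge c\,\sD_1-C\sum_{i,j}\cN(\alpha^{ij})-C_Lk^{-1}\sD_L .
\end{equation}

\medskip\noindent\emph{Step 3: averaging over the parameters.}
Choose $S$ and the forces independently and uniformly in their ranges. Fix $(i,j)$ and drop these indices from the forces. We have $\alpha^{ij}=\Phi\circ\Psi$, where
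\[
\Psi(z)=\Big(t+4S,\ \ x+4Sv+\tfrac12S^2(F_1+3F_2+5F_3+7F_4),\ \ v+S(F_1+F_2+F_3+F_4)\Big).
\]
Since $S\le2k$, we have $|[\alpha^{ij}]|\le C\sd$. Therefore
\begin{equation}\label{e:indicator}
\cN(\alpha^{ij})\le C\sd^2\big(\mathbf 1_{\{\|\Psi(z)\|\le2\}}+\mathbf 1_{\{\|\Psi(z')\|\le2\}}\big).
\end{equation}
Consider the linear map
\[
(F_1,F_2,F_3,F_4)\longmapsto(F_1+3F_2+5F_3+7F_4,\ F_1+F_2+F_3+F_4)
\]
from $(\nu_i^\perp)^2\times((\nu_j')^\perp)^2$ to $\R^{2d}$. Its range contains $\nu_i^\perp\times\nu_i^\perp$ and $(\nu_j')^\perp\times(\nu_j')^\perp$. The two hyperplanes are distinct, so the map is onto. The vectors $RF_l$ are uniformly distributed in unit balls, so their image $(A_1,A_2)$ under this map has a density on $\R^{2d}$ bounded by $C$.

Fix $z$. The event $\|\Psi(z)\|\le2$ confines $S$ to an interval of length $2$, which has probability at most $2R^{-2}$. Given $S$, it confines $A_1$ to a ball of radius $16R/S^2\le16R^{-3}$, and $A_2$ to a ball of radius $2R/S\le2R^{-1}$. Its probability is thus at most $CR^{-(4d+2)}$, and it is zero if $\|z\|>L$. By \eqref{e:indicator}, the expectation of $\cN(\alpha^{ij})$ is at most $CL^{-(4d+2)}\sD_L$.

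We now fix $k\ge R^2$ so large that $C_Lk^{-1}\le L^{-(4d+2)}$ in \eqref{e:combined}. The expectation $\overline\cB$ of the left hand side of \eqref{e:combined} then satisfies
\[
\overline\cB\ge c\,\sD_1-CL^{-(4d+2)}\sD_L .
\]

\medskip\noindent\emph{Step 4: reduction to finitely many components.}
By construction, $\overline\cB=\int_\Omega\cB_\omega\dd\mu(\omega)$, where $\Omega$ is a finite disjoint union of compact sets of parameters and $\mu$ is a finite positive measure. Each $\cB_\omega$ is the form of a pair \eqref{e:pair} supported in $\{\|z\|\le L\}$, and these pairs depend continuously on $\omega$ in the $C^2$ norm. By \eqref{e:lip} and uniform continuity, we can split $\Omega$ into finitely many Borel sets $\Omega_l$, and pick $\omega_l\in\Omega_l$, so that
\[
\Big|\overline\cB-\sum_l\mu(\Omega_l)\cB_{\omega_l}\Big|\le L^{-(4d+2)}\sD_L .
\]
The finite sum is the form of a single pair, which has the required property.
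\end{proof}

\subsection{Summation over the scales}

From now on, constants may depend on $\beta$ and on all the choices that we make, but not on the points $z,z'$.

\begin{lemma}[A monotone singular couple]\label{l:sum}
Let $0<\beta<2d-2$. There exist $N$ and smooth maps $u,\sigma$ on $\R^{1+2d}\setminus\{0\}$, with values in $\R^N$ and $\R^{N\times d}$, such that $p=\nabla_vu$ has the following properties.
\begin{itemize}
\item[(i)] The maps $u,p,\sigma$ belong to $L^2_{\mathrm{loc}}(\R^{1+2d})$. The identities $p=\nabla_vu$ and $\cT u=\nabla_v\cdot\sigma$ hold in the sense of distributions in $\R^{1+2d}$.
\item[(ii)] For all $z,z'\ne0$, we have $[\sigma]\cdot[p]\ge c_2|[p]|^2$ and $|[\sigma]|\le C_2|[p]|$, with $0<c_2\le C_2$.
\item[(iii)] The map $p$ is a smooth embedding of $\R^{1+2d}\setminus\{0\}$, and $c\|z\|^{-\beta}\le|p(z)|\le C\|z\|^{-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
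Since $0<\beta<2d-2$, we can fix $L\ge10$ such that
\begin{equation}\label{e:choice}
C_0L^{4-4d+2\beta}\le\frac{c_0}2,\qquad L^\beta\ge2 .
\end{equation}
Let $k$ and $(U,\Sigma)$ be given by Proposition~\ref{p:block}, with $U$ valued in $\R^n$. For $j\in\Z$, set
\[
u_j=L^{(\beta-1)j}\big(U\circ\delta_{L^j}-\mathbf 1_{\{j<0\}}U(0)\big),\qquad \sigma_j=L^{\beta j}\,\Sigma\circ\delta_{L^j}.
\]
Then $\cT u_j=\nabla_v\cdot\sigma_j$ and $p_j:=\nabla_vu_j=L^{\beta j}(\nabla_vU)\circ\delta_{L^j}$. For an integer $m$ to be chosen, let $N=nm$ and
\[
u=\Big(\sum_{j\equiv i\ (\mathrm{mod}\ m)}u_j\Big)_{1\le i\le m},\qquad \sigma=\Big(\sum_{j\equiv i\ (\mathrm{mod}\ m)}\sigma_j\Big)_{1\le i\le m}.
\]
For $j<0$, the maps $u_j,\sigma_j$ and each of their derivatives are $O(L^{\beta j})$ on bounded sets. For $j\ge0$, they are supported in $\{\|z\|\le L^{1-j}\}$, and the $L^2$ norms of $u_j,p_j,\sigma_j$ are $O(L^{(\beta-2d-1)j})$. So the series converge in $L^2_{\mathrm{loc}}$, and smoothly away from the origin. This proves (i). Since $p_j(z)=0$ when $L^{j-1}\|z\|>1$, we also get $|p(z)|\le C\|z\|^{-\beta}$.

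Fix $z,z'\ne0$ and put
\[
e_j=L^{\beta j}\,\sD_1(\delta_{L^j}z,\delta_{L^j}z')^{1/2}.
\]
Let $J$ be the largest integer such that $L^J\min(\|z\|,\|z'\|)\le1$. The quantity $\sd(\delta_{L^j}z,\delta_{L^j}z')$ is non-decreasing in $j$, so
\begin{equation}\label{e:geometric}
e_j=0\quad\text{for }j>J,\qquad e_j\le2^{j-J}e_J\quad\text{for }j\le J .
\end{equation}
Proposition~\ref{p:block}, \eqref{e:rescale} and \eqref{e:choice} give
\[
[\sigma_j]\cdot[p_j]\ge c_0e_j^2-C_0L^{4-4d+2\beta}e_{j-1}^2\ge c_0e_j^2-\frac{c_0}2e_{j-1}^2 .
\]
Summing in $j$, we obtain $\sum_j[\sigma_j]\cdot[p_j]\ge\frac{c_0}2e_J^2$.

By \eqref{e:lip} and \eqref{e:rescale}, we have $|[\sigma_j]|+|[p_j]|\le Ke_{j-1}$, with $K$ independent of $j$ and $m$. The remaining terms of $[\sigma]\cdot[p]$ are products $[\sigma_j]\cdot[p_{j'}]$ with $|j-j'|\ge m$. By \eqref{e:geometric}, their sum is bounded in absolute value by $2^{3-m}K^2e_J^2$. We fix $m$ such that $2^{3-m}K^2\le c_0/4$. Then
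\[
[\sigma]\cdot[p]\ge\frac{c_0}4e_J^2,\qquad |[\sigma]|+|[p]|\le2Ke_J .
\]
By the Cauchy-Schwarz inequality, these two bounds imply
\begin{equation}\label{e:lower}
|[p]|\ge\frac{c_0}{8K}\,e_J ,
\end{equation}
and (ii) follows.

Finally fix $z\ne0$, and let $J_z$ be the largest integer such that $L^{J_z}\|z\|\le1$. For every $z'\ne0$ we have $J\ge J_z$, so \eqref{e:lower} gives
\[
|p(z)-p(z')|\ge\frac{c_0}{8K}L^{\beta J_z}\,\sd(\delta_{L^{J_z}}z,\delta_{L^{J_z}}z')\ge c(z)\min(1,|z-z'|)
\]
for some $c(z)>0$. Thus $p$ is an injective immersion with a continuous inverse. As $z'\to\infty$, we have $p(z')\to0$ and the factor $\sd$ becomes equal to $1$. This gives $|p(z)|\ge cL^{\beta J_z}\ge c(L\|z\|)^{-\beta}$ and completes the proof of (iii).
\end{proof}

\subsection{Extension of the flux}

The couple of Lemma~\ref{l:sum} defines the flux on the range of $p$ only. We extend it with the following smooth variant of Kirszbraun's theorem.

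\begin{lemma}[Smooth extension of contractions]\label{l:extension}
Let $\cM\subset\R^n$ be a smooth embedded submanifold, and let $K\subset\cM$ be closed in $\R^n$. Let $f\colon\cM\to\R^n$ be smooth and $\theta$-Lipschitz for the Euclidean distance, with $\theta<1$. Then there is a smooth map $\tilde f\colon\R^n\to\R^n$, with Lipschitz constant less than $1$, which agrees with $f$ on $K$.
\end{lemma}

\begin{proof}
By Kirszbraun's theorem \cite{Kirszbraun}, we can extend $f$ to a $\theta$-Lipschitz map on $\R^n$. Fix $\theta<\theta_1<\theta_2<1$. We claim that every point has a neighbourhood on which $f$ is a uniform limit of smooth maps $g$ that agree with $f$ on $K$ and satisfy $|Dg|\le\theta_1$ in operator norm.

Away from $K$, it suffices to mollify. Near a point of $K$, choose coordinates $(y,y')$ in which $\cM=\{y'=0\}$ and whose differential at that point is an isometry. On a small neighbourhood, this change of coordinates has a bi-Lipschitz constant as close to $1$ as we wish. It is thus enough to approximate $f$ in these coordinates with an arbitrarily small increase of its Lipschitz constant. For small $\rho>0$, let
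\[
f_1(y,y')=f\big(y,(1-\rho/|y'|)_+\,y'\big).
\]
This map is uniformly close to $f$, its Lipschitz constant is no larger, and it equals the smooth map $f(y,0)$ when $|y'|\le\rho$. Let $f_2$ be a mollification of $f_1$ at a much smaller scale. Then $f_2(\cdot,0)$ is locally close to $f(\cdot,0)$ in $C^1$. The map $g(y,y')=f_2(y,y')+f(y,0)-f_2(y,0)$ proves the claim.

Let $(\chi_i)_{i\ge1}$ be a locally finite smooth partition of unity, with each $\chi_i$ compactly supported in such a neighbourhood. Choose approximations $g_i$ with $|g_i-f|\,|\nabla\chi_i|\le2^{-i}(\theta_2-\theta_1)$, and set $\tilde f=\sum\chi_ig_i$. Then $\tilde f=f$ on $K$. Since $\sum\nabla\chi_i=0$,
\[
D\tilde f=\sum_i\chi_iDg_i+\sum_i(g_i-f)\otimes\nabla\chi_i ,
\]
and so $|D\tilde f|\le\theta_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sing}}

\begin{proof}[Proof of Theorem~\ref{t:sing}]
Let $u,p,\sigma$ be given by Lemma~\ref{l:sum}. The range $\cM$ of $p$ is a smooth embedded submanifold of $\R^{N\times d}$. The set $K=p(\{0<\|z\|\le1\})$ is closed, because $|p(z)|\to\infty$ as $z\to0$. Let $\tau=c_2/C_2^2$, and define a smooth map $f$ on $\cM$ by
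\[
f(p(z))=p(z)-\tau\sigma(z).
\]
By Lemma~\ref{l:sum}(ii),
\[
\big|[p]-\tau[\sigma]\big|^2\le\big(1-2\tau c_2+\tau^2C_2^2\big)|[p]|^2=\Big(1-\frac{c_2^2}{C_2^2}\Big)|[p]|^2 ,
\]
so $f$ is a strict contraction. Let $\tilde f$ be the extension given by Lemma~\ref{l:extension}, with Lipschitz constant $\tilde\theta<1$, and set
\[
a(\xi)=\frac{\xi-\tilde f(\xi)}\tau .
\]
This flux is smooth and satisfies \eqref{e:structure} with $\lambda=(1-\tilde\theta)/\tau$ and $\Lambda=2/\tau$. Moreover $a(\nabla_vu)=\sigma$ for $0<\|z\|\le1$. By Lemma~\ref{l:sum}(i) and (iii), the map $u$ is a weak solution of \eqref{e:main} in $\{\|z\|<1\}$ and satisfies \eqref{e:rate}.

If $u$ were bounded near the origin, the rescaled energy estimate would give $\fint_{Q_r}|\nabla_vu|^2\le Cr^{-2}$ for small $r$. This contradicts \eqref{e:rate} when $\beta>1$.
\end{proof}

\end{document}
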